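\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sP}{\mathscr P}
\newcommand{\sD}{\mathscr D}
\newcommand{\sPD}{\mathscr{PD}}
\newcommand{\sA}{\mathscr A}
\newcommand{\Lm}{\mathscr L}
\newcommand{\Rn}{\mathscr R}
\newcommand{\Lmw}{{\mathscr L_\bullet}}
\newcommand{\Rnw}{{\mathscr R_\bullet}}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfR}{\mathsf R}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfN}{\mathsf N}
\newcommand{\bt}{\mathbf t}
\newcommand{\bw}{\mathbf w}
\newcommand{\hq}{\hat q}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prp}{Proposition}[subsection]
\newtheorem{lem}[prp]{Lemma}
\newtheorem{cor}[prp]{Corollary}
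\theoremstyle{definition}
\newtheorem{rmk}[prp]{Remark}

\title[A Casimir identity and the double centralizer property]{Quantized Weyl algebras, a Casimir identity, and a short proof of the double centralizer property for $U_q(\gl_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sPD$ be the quantized Weyl algebra of $m\times n$ matrices, acting on the quantized coordinate ring $\sP$, and let $\Lm$ and $\Rn$ be the algebras of operators on $\sP$ that come from $U_q(\gl_m)$ and $U_q(\gl_n)$. Letzter, Sahi and Salmasian showed that $\Lm\cap\sPD$ and $\Rn\cap\sPD$ are each other's centralizers in $\sPD$ and are generated by polarization operators. We give a short direct proof. A one-line identity for a quadratic Casimir operator expresses an operator commuting with $\Rn$ in degree $r$ through operators of the same kind in degree $r-1$, and the theorem follows by induction. We use neither Howe duality nor any classical or quantum fundamental theorem of invariant theory. The argument also yields their First Fundamental Theorem, and it remains valid for every real $q$ with $0<q<1$.
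\end{abstract}

\maketitle

\section{Introduction}

Weyl's First Fundamental Theorem (FFT) \cite{We39} says that the polynomial $\mathrm{GL}_n$-invariants of several vectors and covectors are generated by their contractions. Howe \cite[Sec.~2.3]{Ho95} recast it in terms of differential operators: in the Weyl algebra of $m\times n$ matrices, the polarization operators of $\gl_m$ and of $\gl_n$ generate each other's centralizers. Letzter, Sahi and Salmasian \cite{LSS24} found a $q$-analogue of this statement. Our aim is to prove their theorem by a short induction on degree.

We work over $\Bbbk:=\C(q)$ and write $U_L:=U_q(\gl_m)$ and $U_R:=U_q(\gl_n)$. The quantized Weyl algebra $\sPD$ has generators $t_{i,a}$ and $\del_{i,a}$, where $1\le i\le m$ and $1\le a\le n$, and the $t_{i,a}$ generate the quantized coordinate ring $\sP$. Both $\sPD$ and $U_L\otimes U_R$ act on $\sP$; the definitions are recalled in Section~\ref{sec:PD}. The first action is faithful (Corollary~\ref{cor:faithful}), so we regard $\sPD$ as a subalgebra of $\End_\Bbbk(\sP)$. Let $\Lm$ and $\Rn$ be the images of $U_L$ and $U_R$ in $\End_\Bbbk(\sP)$, and set
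\[
\Lmw:=\Lm\cap\sPD,\qquad \Rnw:=\Rn\cap\sPD,\qquad
\sfL_{i,j}:=\sum_{a=1}^n t_{i,a}\del_{j,a},\qquad
\sfR_{a,b}:=\sum_{i=1}^m t_{i,a}\del_{i,b}.
\]
We write $\mathcal Y^{\mathcal Z}$ for the set of elements of $\mathcal Y$ that commute with $\mathcal Z$. The main theorem of \cite{LSS24} reads as follows.

\begin{thmx}\label{thm:A}
For all $m,n\ge1$ we have:
\begin{itemize}
\item[\rm(i)] $\sPD^{\Rnw}=\sPD^{\Rn}=\Lmw$, and this algebra is generated by the $\sfL_{i,j}$, $1\le i,j\le m$.
\item[\rm(ii)] $\sPD^{\Lmw}=\sPD^{\Lm}=\Rnw$, and this algebra is generated by the $\sfR_{a,b}$, $1\le a,b\le n$.
\end{itemize}
\end{thmx}

The idea of our proof fits in one line. Set
\begin{equation}\label{eq:C}
\sfC:=\sum_{a,b=1}^n q^{-2a}\,\sfR_{b,a}\sfR_{a,b}.
\end{equation}
If an operator $X$ on $\sP$ commutes with the $\sfR_{a,b}$, then we can move it between the two factors and regroup:
\begin{equation}\label{eq:key}
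X\sfC=\sum_{a,b}q^{-2a}\,\sfR_{b,a}X\sfR_{a,b}
=\sum_{i,j}\sum_b t_{i,b}\Big(\sum_a q^{-2a}\,\del_{i,a}Xt_{j,a}\Big)\del_{j,b}.
\end{equation}
When $X$ commutes with $\Rn$, so does the operator in parentheses, and the latter is evaluated one degree lower than $X$. As $\sfC$ is invertible in positive degrees, induction shows that $X$ agrees with a polynomial in the $\sfL_{i,j}$ up to any prescribed degree (Proposition~\ref{prp:approx}). This one statement gives both the generators in Theorem~\ref{thm:A} and the equality of the two centralizers.

Let us compare this with the earlier proofs. In \cite{LSS24} the invariants of an associated graded algebra are determined from quantum Howe duality \cite{NYM93,Zh03} and a product built from two universal $R$-matrices, with a further reduction when $n<m$. The result is then lifted to $\sPD$. The equality $\sPD^{\Rnw}=\sPD^{\Rn}$ is a separate step, for which a family of Cartan elements is realized in $\sPD$ by means of quantum root vectors. The closest later work is that of Wang \cite{Wa26}, who extends the theorem to superalgebras. Wang keeps the overall plan of \cite{LSS24}, but obtains the graded invariants from the classical super FFT by comparing dimensions under specialization at $q=1$, and then lifts them through the filtration. A general method of that kind is due to Goodearl and Lenagan \cite{GL03}.

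The proof below needs no description of invariants as input, and no decomposition into irreducible modules, root vectors, or associated graded algebra. It uses the value $q=1$ only to see that a determinant is nonzero. Apart from the definition of the actions, the one result that we quote is the monomial basis of $\sPD$ \cite{SSV04}, which is already needed to state the theorem.

The FFT of \cite{LSS24} follows with little extra work. Given $k,l\ge1$, take $m:=\max\{k,l\}$, and let $I$ and $J$ consist of the last $k$ and the last $l$ elements of $\{1,\dots,m\}$. Let $\sA_{k,l,n}\subseteq\sPD$ be generated by the $t_{i,a}$ with $i\in I$ and the $\del_{j,a}$ with $j\in J$. Filter it by giving these generators degree one.

\begin{thmx}\label{thm:B}
The $\sfL_{i,j}$ with $(i,j)\in I\times J$ generate the algebra of $U_R$-invariants of $\sA_{k,l,n}$. Their classes generate the algebra of $U_R$-invariants of $\mathrm{gr}(\sA_{k,l,n})$.
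\end{thmx}

The third theorem of \cite{LSS24}, on Cartan subalgebras, is a separate matter and is not treated here.

Several ingredients come from earlier work. Proposition~\ref{prp:LinL}, and the plan of deducing it from the case of $\sfL_{m,m}$, are from \cite{LSS24}; we prove it anew. The nested contractions \eqref{eq:N} occur in other notation in \cite{GLR00,LZZ11,LSS24}. Matrix products of quantum coordinates and derivatives are also studied, by $R$-matrix methods, in \cite{GPS21}. For $q=1$ and $X=1$, the regrouping in \eqref{eq:key} is the familiar one that relates the Casimir operators of $\gl_m$ and $\gl_n$, and the inner product in Lemma~\ref{lem:C} is Fischer's.

Section~\ref{sec:PD} recalls the algebra $\sPD$ and shows that $\sfC$ is invertible. Section~\ref{sec:pol} moves a coordinate past a polarization operator and draws two consequences. Section~\ref{sec:PhiPsi} contains the induction, and Section~\ref{sec:proofs} deduces the two theorems.

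\section{The $q$-Weyl algebra $\sPD$}\label{sec:PD}

\subsection{Generators and relations}\label{subsec:rel}
Put $\hq:=q-q^{-1}$, and let $[i<j]$ be $1$ if $i<j$ and $0$ otherwise. The letters $i,j,p$ denote rows and $a,b,c$ denote columns. The algebra $\sP$ is generated by the $t_{i,a}$ subject to
\begin{gather*}
t_{i,a}t_{i,b}=q\,t_{i,b}t_{i,a},\qquad t_{i,a}t_{p,a}=q\,t_{p,a}t_{i,a},\\
t_{i,b}t_{p,a}=t_{p,a}t_{i,b},\qquad t_{i,a}t_{p,b}-t_{p,b}t_{i,a}=\hq\,t_{i,b}t_{p,a}
\end{gather*}
for $i<p$ and $a<b$. Going through the relative positions of the indices, one obtains the usual uniform version of these relations, valid for all $i,p,b,c$:
\begin{equation}\label{eq:RTT}
q^{\delta_{b,c}}t_{i,c}t_{p,b}+[b<c]\,\hq\,t_{i,b}t_{p,c}
=q^{\delta_{i,p}}t_{p,b}t_{i,c}+[i<p]\,\hq\,t_{i,b}t_{p,c}.
\end{equation}
Let $\sD$ be the opposite algebra of $\sP$, with generators $\del_{i,a}$. The algebra $\sPD$ is generated by the $t_{i,a}$ and the $\del_{i,a}$, subject to the relations of $\sP$, those of $\sD$, and
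\begin{equation}\label{eq:mixed}
\del_{j,a}t_{p,b}=\delta_{j,p}\delta_{a,b}
+\sum_{j',p',a',b'}\rho_{j,p}^{j',p'}\rho_{a,b}^{a',b'}\,t_{p',b'}\del_{j',a'},
\end{equation}
where, for rows and columns alike,
\[
\rho_{a,b}^{a',b'}:=\begin{cases}
1&\text{if }a'=a\ne b=b',\\
q&\text{if }a=b=a'=b',\\
\hq&\text{if }a=b<a'=b',\\
0&\text{otherwise.}
\end{cases}
\]
The relations \eqref{eq:mixed} are (R3)--(R6) of \cite{LSS24}.

\begin{prp}[{\cite[Sec.~2 and Prop.~2.1]{SSV04}}]\label{prp:PBW}
The lexicographically ordered monomials in the $t_{i,a}$ form a basis of $\sP$, and multiplication is a linear isomorphism $\sP\otimes\sD\to\sPD$.
\end{prp}

In \cite{SSV04} the parameter $q$ is a number in $(0,1)$, the generators are $\sqrt{1-q^2}\,t_{i,a}$ and $\sqrt{1-q^2}\,\del_{i,a}$, and $m\le n$. The last restriction is harmless, as the relations are symmetric in rows and columns. The statement carries over to $\Bbbk$: ordered monomials span by straightening, and a nontrivial linear relation among them would specialize to one at all but finitely many $q\in(0,1)$.

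We write $\sP^{(r)}$ and $\sD^{(r)}$ for the components of degree $r$, and $\sP^{(\le r)}$ and $\sD^{(\le r)}$ for the sums of the components of degree at most $r$. Elements of $\sP\sD^{(\le r)}$ are said to have \emph{order at most $r$}. By Proposition~\ref{prp:PBW} we can identify $\sP$ with the left $\sPD$-module $\sPD/\sPD\,\sD^{(1)}$. Thus $t_{i,a}$ acts by left multiplication, while $\del_{i,a}$ kills $1$ and maps $\sP^{(r)}$ to $\sP^{(r-1)}$.

\subsection{The actions of $U_L$ and $U_R$}\label{subsec:actions}
The Hopf algebra $U_q(\gl_N)$ has the standard generators $E_h$, $F_h$, $K_{\eps_h}^{\pm1}$. With $K_h:=K_{\eps_h}K_{\eps_{h+1}}^{-1}$, its coproduct $\Delta(x)=\sum x_1\otimes x_2$ is given by
\[
\Delta E_h=E_h\otimes K_h+1\otimes E_h,\quad
\Delta F_h=F_h\otimes1+K_h^{-1}\otimes F_h,\quad
\Delta K_{\eps_h}=K_{\eps_h}\otimes K_{\eps_h}.
\]
The algebra $U_L$ acts on the row index of the generators and $U_R$ acts on the column index. In both cases, with the other index suppressed, the formulas are
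\begin{equation}\label{eq:action}
\begin{aligned}
E_h\cdot t_a&=-q^{-1}\delta_{h,a}t_{h+1},&
F_h\cdot t_a&=-q\,\delta_{h+1,a}t_h,&
K_{\eps_h}\cdot t_a&=q^{-\delta_{h,a}}t_a,\\
E_h\cdot\del_a&=\delta_{h+1,a}\del_h,&
F_h\cdot\del_a&=\delta_{h,a}\del_{h+1},&
K_{\eps_h}\cdot\del_a&=q^{\delta_{h,a}}\del_a.
\end{aligned}
\end{equation}
They make $\sP$, $\sD$ and $\sPD$ into $U_L\otimes U_R$-module algebras. For $\sP$ and $\sD$ this is standard \cite{NYM93}. The relations \eqref{eq:mixed} span a submodule because the maps
\[
\del_a\otimes t_b\mapsto\delta_{a,b}\qquad\text{and}\qquad
\del_a\otimes t_b\mapsto\sum_{a',b'}\rho_{a,b}^{a',b'}t_{b'}\otimes\del_{a'}
\]
commute with the generators of $U_q(\gl_N)$, as one checks from \eqref{eq:action}.

The left ideal $\sPD\,\sD^{(1)}$ is a submodule. Hence, for $x\in U_L\otimes U_R$ and $D\in\sPD$, we have the following equalities of operators on $\sP$, where $S$ is the antipode:
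\begin{equation}\label{eq:smash}
xD=\sum(x_1\cdot D)\,x_2,\qquad x\cdot D=\sum x_1DS(x_2).
\end{equation}

Finally, the assignments $t_{i,a}\mapsto t_{a,i}$ and $\del_{i,a}\mapsto\del_{a,i}$ identify the $m\times n$ setting with the $n\times m$ setting. They interchange $U_L$ with $U_R$, and the operators $\sfL$ with the operators $\sfR$. We call this symmetry \emph{transposition}.

\subsection{The operator $\sfC$ and faithfulness}\label{subsec:C}
The element $\sfC$ of \eqref{eq:C} preserves each $\sP^{(r)}$.

\begin{lem}\label{lem:C}
For $r\ge1$ the action of $\sfC$ on $\sP^{(r)}$ is invertible.
\end{lem}

\begin{proof}
Straightening with the defining relations shows that, in the monomial basis of $\sP$, the matrices of $t_{i,a}$ and $\del_{i,a}$ have entries in $\Z[q,q^{-1}]$. At $q=1$ they are the matrices of the coordinates and the partial derivatives acting on ordinary polynomials. So it suffices to show that $\sfC$ is injective in degree $r$ when $q=1$.

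In that case $\del_{i,a}$ is adjoint to $t_{i,a}$ for the inner product $\langle t^\alpha,t^\beta\rangle=\alpha!\,\delta_{\alpha,\beta}$ on monomials. Hence $\sfR_{b,a}$ is adjoint to $\sfR_{a,b}$. If $f\in\sP^{(r)}$ and $\sfC f=0$, it follows that $\sfR_{a,b}f=0$ for all $a,b$. Then
\[
\sum_{i,a}\|\del_{i,a}f\|^2=\sum_a\langle\sfR_{a,a}f,f\rangle=0.
\]
Thus $f$ is orthogonal to $\sum_{i,a}t_{i,a}\sP^{(r-1)}=\sP^{(r)}$, and $f=0$.
\end{proof}

\begin{cor}\label{cor:faithful}
If $D\in\sPD$ has order at most $r$ and kills $\sP^{(\le r)}$, then $D=0$. In particular, $\sPD$ acts faithfully on $\sP$.
\end{cor}

\begin{proof}
Since $\sfC\in\sPD\,\sD^{(1)}$, Lemma~\ref{lem:C} shows that no nonzero homogeneous element of positive degree is killed by all the $\del_{i,a}$. By induction, no nonzero element of $\sP^{(s)}$ is killed by $\sD^{(s)}$. The two spaces have the same dimension, so the action identifies $\sD^{(s)}$ with the dual of $\sP^{(s)}$, and $\sP\sD^{(s)}$ with $\Hom_\Bbbk(\sP^{(s)},\sP)$.

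Write $D=\sum_{s\le r}D_s$ with $D_s\in\sP\sD^{(s)}$. If $s$ is minimal with $D_s\ne0$, then $D$ acts on $\sP^{(s)}$ as $D_s$, which is a nonzero map.
\end{proof}

\section{Polarization operators}\label{sec:pol}

\subsection{An exchange relation}\label{subsec:exchange}
Let $\bt_p:=(t_{p,1},\dots,t_{p,n})$ be the $p$-th row of generators. We multiply such rows by elements of $\sPD$ entry by entry, and we set
\begin{equation}\label{eq:w}
\bw_{i,j,p}:=q^{\delta_{i,p}}\,\bt_p\sfL_{i,j}+[i<p]\,\hq\,\bt_i\sfL_{p,j}.
\end{equation}

\begin{lem}\label{lem:exchange}
For all $i,j,p$ we have
\[
\sfL_{i,j}\bt_p=\bw_{i,j,p}\quad\text{if }j\ne p,\qquad
\sfL_{i,p}\bt_p=\bt_i+q\,\bw_{i,p,p}+\hq\sum_{p'>p}\bw_{i,p',p'}.
\]
\end{lem}

\begin{proof}
Multiply \eqref{eq:mixed} on the left by $t_{i,a}$, sum over $a$, and write $c$ for $a'$. This gives
\[
\sfL_{i,j}t_{p,b}=\delta_{j,p}t_{i,b}+\sum_{j',p'}\rho_{j,p}^{j',p'}
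\sum_c\Big(q^{\delta_{b,c}}t_{i,c}t_{p',b}+[b<c]\,\hq\,t_{i,b}t_{p',c}\Big)\del_{j',c}.
\]
By \eqref{eq:RTT}, the sum over $c$ is the $b$-th entry of $\bw_{i,j',p'}$. Now insert the values of $\rho_{j,p}^{j',p'}$.
\end{proof}

\subsection{The $\sfL_{i,j}$ come from $U_L$}

\begin{prp}\label{prp:LinL}
All $\sfL_{i,j}$ lie in $\Lmw$, and all $\sfR_{a,b}$ lie in $\Rnw$.
\end{prp}

\begin{proof}
For $i=j=m$, Lemma~\ref{lem:exchange} says that $\sfL_{m,m}\bt_p=\bt_p\sfL_{m,m}$ if $p<m$, and that $\sfL_{m,m}\bt_m=\bt_m+q^2\bt_m\sfL_{m,m}$. Therefore $Y:=1+(q^2-1)\sfL_{m,m}$ satisfies
\[
Yt_{p,b}=q^{2\delta_{p,m}}t_{p,b}Y
\]
and fixes $1\in\sP$. The element $K_{\eps_m}^{-2}\in U_L$ has the same two properties, so it acts on $\sP$ as $Y$. Hence $\sfL_{m,m}\in\Lmw$.

By \eqref{eq:smash}, the space $\Lmw$ is stable under the action of $U_L$ on $\sPD$. For $h<m$, the formulas \eqref{eq:action} give
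\[
E_h\cdot\sfL_{m,h+1}=\sfL_{m,h},\qquad
F_h\cdot\sfL_{h+1,j}=-q\,\sfL_{h,j}+q^{-1}\delta_{h,j}\,\sfL_{h+1,h+1}.
\]
The first formula puts the last row of the matrix $(\sfL_{i,j})$ in $\Lmw$. The second passes from row $h+1$ to row $h$. The claim for the $\sfR_{a,b}$ follows by transposition.
\end{proof}

\subsection{Nested contractions}\label{subsec:nested}
For $X\in\End_\Bbbk(\sP)$ define
\[
\Phi_{i,j}(X):=\sum_b t_{i,b}X\del_{j,b}.
\]
For sequences $\mathbf i,\mathbf j$ of row indices of the same length $r\ge0$, set
\begin{equation}\label{eq:N}
\sfN_{\mathbf i,\mathbf j}:=\Phi_{i_1,j_1}\cdots\Phi_{i_r,j_r}(1)
=\sum_{b_1,\dots,b_r}t_{i_1,b_1}\cdots t_{i_r,b_r}\del_{j_r,b_r}\cdots\del_{j_1,b_1}.
\end{equation}
In the next proposition $I$ and $J$ are any final segments of $\{1,\dots,m\}$. For Theorem~\ref{thm:A} both are the whole set.

\begin{prp}\label{prp:nested}
If $\mathbf i\in I^r$ and $\mathbf j\in J^r$, then $\sfN_{\mathbf i,\mathbf j}$ is a linear combination of products of at most $r$ operators $\sfL_{i,j}$ with $(i,j)\in I\times J$.
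\end{prp}

\begin{proof}
Let $\mathcal M$ be the span of $1$ and these $\sfL_{i,j}$, and let $\mathcal T$ be the span of the $\bt_p$ with $p\in I$. Take $i,p\in I$ and $j\in J$. Lemma~\ref{lem:exchange} shows that $\bw_{i,j,p}\in\mathcal M\mathcal T$: directly if $j\ne p$, and by descending induction on $p\in I\cap J$ if $j=p$. Then \eqref{eq:w} gives $\bt_p\sfL_{i,j}\in\mathcal M\mathcal T$, first for $i\ge p$ and consequently for $i<p$.

Thus $\mathcal T\mathcal M\subseteq\mathcal M\mathcal T$, and so $\mathcal T\mathcal M^s\subseteq\mathcal M^s\mathcal T$ for every $s$. Given $D\in\mathcal M^s$, we can therefore write $\bt_iD=\sum_{p\in I}D_p\bt_p$ with $D_p\in\mathcal M^s$. It follows that
\[
\Phi_{i,j}(D)=\sum_{p\in I}D_p\sfL_{p,j}\in\mathcal M^{s+1}.
\]
By induction, $\sfN_{\mathbf i,\mathbf j}\in\mathcal M^r$.
\end{proof}

\section{Operators on $\sP$ that commute with $\Rn$}\label{sec:PhiPsi}

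\subsection{The Casimir identity}\label{subsec:Psi}
Set $\mathcal E:=\End_\Bbbk(\sP)^{\Rn}$. Elements of $\mathcal E$ preserve each $\sP^{(r)}$, since this is the $q^{-r}$-eigenspace of $K_{\eps_1}\cdots K_{\eps_n}\in U_R$. Define
\[
\Psi_{i,j}(X):=\sum_a q^{-2a}\,\del_{i,a}Xt_{j,a}.
\]

\begin{lem}\label{lem:key}
If $X\in\mathcal E$, then $\Phi_{i,j}(X)$ and $\Psi_{i,j}(X)$ lie in $\mathcal E$, and
\[
X\sfC=\sum_{i,j}\Phi_{i,j}\big(\Psi_{i,j}(X)\big).
\]
In particular, taking $X=1$, we have $\sfC\in\mathcal E$.
\end{lem}

\begin{proof}
The tensors $\sum_a t_{i,a}\otimes\del_{j,a}$ and $\sum_a q^{-2a}\del_{i,a}\otimes t_{j,a}$ are $U_R$-invariant. Indeed, the $K_{\eps_h}$ fix each term, while under $E_h$ and $F_h$ only the terms $a=h,h+1$ contribute, and they cancel by \eqref{eq:action}. If $\sum u\otimes v$ is either of these tensors and $x\in U_R$, then \eqref{eq:smash} gives
\[
x\sum uXv=\sum(x_1\cdot u)\,X\,(x_2\cdot v)\,x_3=\Big(\sum uXv\Big)x.
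\]
This proves the first assertion. By Proposition~\ref{prp:LinL}, $X$ commutes with the $\sfR_{b,a}$, so the identity is just \eqref{eq:key}.
\end{proof}

\subsection{Induction on the degree}\label{subsec:induction}
Let $\mathcal N_r$ be the span of the $\sfN_{\mathbf i,\mathbf j}$ of length at most $r$. Its elements have order at most $r$, and $\Phi_{i,j}(\mathcal N_{r-1})\subseteq\mathcal N_r$.

\begin{prp}\label{prp:approx}
For every $X\in\mathcal E$ and $r\ge0$, some element of $\mathcal N_r$ agrees with $X$ on $\sP^{(\le r)}$.
\end{prp}

\begin{proof}
The operator $X$ acts on $\sP^{(0)}$ by a scalar $\lambda$, which settles the case $r=0$. Let $r\ge1$. By Lemma~\ref{lem:C} we can define $X'$ to be zero on $\sP^{(0)}$ and $(X-\lambda)\sfC^{-1}$ on each $\sP^{(s)}$ with $s\ge1$. Then $X'\in\mathcal E$, because $\Rn$ preserves degrees and commutes with $X$ and $\sfC$. Lemma~\ref{lem:key} gives
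\[
X=\lambda+X'\sfC=\lambda+\sum_{i,j}\Phi_{i,j}\big(\Psi_{i,j}(X')\big),
\qquad\Psi_{i,j}(X')\in\mathcal E.
\]
By induction, $\Psi_{i,j}(X')$ agrees on $\sP^{(\le r-1)}$ with some $N_{i,j}\in\mathcal N_{r-1}$. Each $\del_{j,b}$ maps $\sP^{(\le r)}$ into $\sP^{(\le r-1)}$. Hence $X$ agrees on $\sP^{(\le r)}$ with $\lambda+\sum_{i,j}\Phi_{i,j}(N_{i,j})\in\mathcal N_r$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:A} and Theorem~\ref{thm:B}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:A}}
Let $\mathcal B$ be the algebra generated by the $\sfL_{i,j}$, and put $\mathcal N:=\bigcup_r\mathcal N_r$. Propositions~\ref{prp:nested} and~\ref{prp:LinL}, together with the fact that $\Lm$ and $\Rn$ commute, give
\begin{equation}\label{eq:chain}
\mathcal N\subseteq\mathcal B\subseteq\Lmw\subseteq\sPD^{\Rn}.
\end{equation}
Suppose that $D\in\sPD^{\Rn}$ has order at most $r$. By Proposition~\ref{prp:approx} there is $N\in\mathcal N_r$ such that $D-N$ kills $\sP^{(\le r)}$, and then $D=N$ by Corollary~\ref{cor:faithful}. So all the inclusions in \eqref{eq:chain} are equalities.

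Next let $D\in\sPD^{\Lmw}$, $x\in\Lm$ and $f\in\sP$. Choose $r$ with $f,Df\in\sP^{(\le r)}$. Since $x\in\mathcal E$, it agrees on $\sP^{(\le r)}$ with some $N\in\mathcal N_r\subseteq\Lmw$. Thus
\[
xDf=NDf=DNf=Dxf.
\]
This proves $\sPD^{\Lmw}\subseteq\sPD^{\Lm}$, and the reverse inclusion is trivial.

We have shown that $\sPD^{\Rn}=\Lmw=\mathcal B$ and $\sPD^{\Lmw}=\sPD^{\Lm}$. These statements and their transposes make up Theorem~\ref{thm:A}.\qed

\subsection{Proof of Theorem~\ref{thm:B}}
By \eqref{eq:smash}, the $U_R$-invariants of $\sPD$ form the algebra $\sPD^{\Rn}$, which we have just seen to be $\mathcal N$. In particular, products of the $\sfL_{i,j}$ are invariant.

For $\alpha\in\Z_{\ge0}^m$ let $\sP_\alpha$ be the span of the monomials with $\alpha_i$ factors from row $i$ for each $i$, and define $\sD_\alpha$ likewise. Then $\sPD=\bigoplus_{\alpha,\beta}\sP_\alpha\sD_\beta$. Each summand is $U_R$-stable, and each $\sfN_{\mathbf i,\mathbf j}$ lies in a single summand. So the invariants of a summand are spanned by the $\sfN_{\mathbf i,\mathbf j}$ that it contains.

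Applying \eqref{eq:mixed} never lowers a row index. Hence $\sA_{k,l,n}$ is the sum of the $\sP_\alpha\sD_\beta$ with $\alpha$ supported in $I$ and $\beta$ supported in $J$. Its $d$-th filtered piece is the sum of those with $|\alpha|+|\beta|\le d$. It follows that the invariants of $\sA_{k,l,n}$ are spanned by the $\sfN_{\mathbf i,\mathbf j}$ with $\mathbf i\in I^r$, $\mathbf j\in J^r$ and $r\ge0$. The invariants of $\mathrm{gr}(\sA_{k,l,n})$ are spanned by their classes in degree $2r$.

Both assertions now follow from Proposition~\ref{prp:nested}. For the second, note that in degree $2r$ the class of a product of $r$ operators $\sfL_{i,j}$ is the product of their classes, while shorter products have class zero.\qed

\subsection{Two further consequences}

\begin{rmk}
A $U_R$-linear endomorphism of $\sP^{(r)}$ extends by zero to an element of $\mathcal E$. By Proposition~\ref{prp:approx} and \eqref{eq:chain}, it is therefore induced by an element of $U_L$. So the double commutant form of quantum Howe duality \cite{NYM93,Zh03} is a consequence of the argument.
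\end{rmk}

\begin{rmk}
Theorems~\ref{thm:A} and~\ref{thm:B} also hold over $\C$ when $q$ is any real number in $(0,1)$, algebraic or not. Outside Lemma~\ref{lem:C} we used only Proposition~\ref{prp:PBW} and the fact that $q$ is not a root of unity. For $0<q<1$, the space $\sP$ has a positive definite Hermitian form for which $\del_{i,a}$ is adjoint to $t_{i,a}$ \cite[Cor.~2.3 and Prop.~2.4]{SSV04}. Since the coefficients $q^{-2a}$ in $\sfC$ are positive, the second paragraph of the proof of Lemma~\ref{lem:C} applies to this form without change.
\end{rmk}

\begin{thebibliography}{NYM93}

\bibitem[GL03]{GL03}
K.~R. Goodearl and T.~H. Lenagan, \emph{Quantized coinvariants at transcendental $q$}, arXiv:math/0302035.

\bibitem[GLR00]{GLR00}
K.~R. Goodearl, T.~H. Lenagan and L.~Rigal, \emph{The first fundamental theorem of coinvariant theory for the quantum general linear group}, Publ. Res. Inst. Math. Sci. \textbf{36} (2000), 269--296.

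\bibitem[GPS21]{GPS21}
D.~Gurevich, V.~Petrova and P.~Saponov, \emph{$q$-Casimir and $q$-cut-and-join operators related to reflection equation algebras}, arXiv:2110.04354.

\bibitem[Ho95]{Ho95}
R.~Howe, \emph{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, The Schur Lectures (1992), Israel Math. Conf. Proc. \textbf{8} (1995), 1--182.

\bibitem[LSS24]{LSS24}
G.~Letzter, S.~Sahi and H.~Salmasian, \emph{Quantized Weyl algebras, the double centralizer property, and a new first fundamental theorem for $U_q(\gl_n)$}, J. Phys. A \textbf{57} (2024); arXiv:2206.09101.

\bibitem[LZZ11]{LZZ11}
G.~I. Lehrer, H.~Zhang and R.~B. Zhang, \emph{A quantum analogue of the first fundamental theorem of classical invariant theory}, Comm. Math. Phys. \textbf{301} (2011), 131--174.

\bibitem[NYM93]{NYM93}
M.~Noumi, H.~Yamada and K.~Mimachi, \emph{Finite dimensional representations of the quantum group $GL_q(n;\C)$ and the zonal spherical functions on $U_q(n-1)\backslash U_q(n)$}, Japan. J. Math. \textbf{19} (1993), 31--80.

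\bibitem[SSV04]{SSV04}
D.~Shklyarov, S.~Sinel'shchikov and L.~Vaksman, \emph{Fock representations and quantum matrices}, Internat. J. Math. \textbf{15} (2004), 855--894; arXiv:math/0410605.

\bibitem[Wa26]{Wa26}
Q.~Wang, \emph{A double centralizer theorem in quantized Weyl superalgebras and a first fundamental theorem for quantum general linear supergroups}, arXiv:2611.40651.

\bibitem[We39]{We39}
H.~Weyl, \emph{The Classical Groups}, Princeton University Press, 1939.

\bibitem[Zh03]{Zh03}
R.~B. Zhang, \emph{Howe duality and the quantum general linear group}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2681--2692.

\end{thebibliography}

\end{document}
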